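\documentclass[12pt,oneside]{article}
\usepackage{amssymb,amsmath}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{{\cal H}}
\newcommand{\OO}{{\cal O}}
\newcommand{\SL}{{\bf SL}}
\newcommand{\PSL}{{\bf PSL}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\begin{center}
\LARGE{Complete curves in Hilbert modular surfaces\\ and a reciprocity law at the cusps.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{15pt}

\noindent{\footnotesize {\bf Abstract.} A curve in a Hilbert modular surface has two degrees, one for each factor of the universal cover. Their ratio is the ratio of the two Lyapunov exponents of the corresponding family of abelian surfaces. M\"oller asked which ratios occur for Kobayashi curves.

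We settle the same question for complete curves, with no geodesic hypothesis, in Hilbert modular varieties of every dimension. On a surface the ratio is always $1$, while in higher dimension every positive rational number occurs. The first assertion comes from a reciprocity law, which computes the difference of the two degrees of any algebraic curve from its branches at a single, arbitrarily chosen cusp.}

\section{Introduction.}

Let $K$ be a totally real field of degree $n\geq2$, with ring of integers $\OO_K$, and write $a_1,\ldots,a_n$ for the real conjugates of $a\in K$. Let $\Gamma\subset\PSL_2(K)$ be commensurable with $\PSL_2(\OO_K)$. It acts on the product $\HH^n$ of $n$ upper half-planes, with coordinates $z_j=x_j+{\rm i}y_j$, and preserves the forms
\[\omega_j=\frac{dx_j\wedge dy_j}{y_j^2}.\]
The quotient $X=\Gamma\backslash\HH^n$ is a Hilbert modular variety.

\medskip

\noindent{\bf Definition.} A {\em curve in $X$} is a smooth connected complex algebraic curve $C$, together with a homomorphism $\rho:\pi_1(C)\to\Gamma$ and a non-constant $\rho$-equivariant holomorphic map $\varphi=(\varphi_1,\ldots,\varphi_n)$ from the universal cover of $C$ to $\HH^n$. Its {\em degrees} are
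\[d_j=\frac1{4\pi}\int_C\varphi^*\omega_j.\]
Its {\em punctures} are the points of $\overline C\setminus C$, where $\overline C$ is the smooth compactification. It is {\em complete} if it has no punctures.

\medskip

A non-isotrivial family of polarised abelian $n$-folds over $C$, with real multiplication by an order of $K$, defines such a curve for a suitable $\Gamma$. Its Hodge bundle splits as $L_1\oplus\cdots\oplus L_n$, and $d_j=\deg L_j$ if $C$ is complete. By Kontsevich's formula (\cite{Ko}; see \cite{BM}, \cite{EKMZ}), the non-negative Lyapunov exponents of the family are the numbers $2d_j/|\chi(C)|$.

Suppose that $n=2$. If $\varphi_2=\phi\circ\varphi_1$ for a holomorphic map $\phi:\HH\to\HH$, then $C$ maps to a {\em Kobayashi curve}, that is, to a geodesic for the Kobayashi metric. The ratio $d_2/d_1$ is then called the second Lyapunov exponent. It equals $1$ for Shimura curves and $1/3$ for the Teichm\"uller curves generated by a form of genus two with a double zero. M\"oller constructed examples with ratio $1/7$ and asked for the set of all values (\cite{Mo}, Problem 5.2).

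One may ask the same question for other classes of curves. Complete curves are plentiful, because $X$ becomes projective after adding finitely many cusps. On a compact quotient of $\HH^2$, Kodaira's embedding theorem produces complete curves with any positive rational ratio. Our first result shows that Hilbert modular surfaces behave quite differently.

\begin{Theorem}\label{th:complete}
If $n=2$, then every complete curve in $X$ satisfies $d_1=d_2$.
\end{Theorem}

\begin{Corollary}\label{cor:abelian}
Consider a non-isotrivial family of abelian surfaces over a smooth complete complex curve. If the geometric generic fibre has endomorphism ring larger than $\ZZ$, then the Hodge bundle is semistable and the two positive Lyapunov exponents are equal.
\end{Corollary}

This equality is not explained by the Zariski closure of the monodromy group. A general hyperplane section of the Baily--Borel compactification avoids the cusps, and its monodromy is Zariski dense in both factors at once.

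Nor does the equality survive in characteristic $p$. If $p$ splits in $K$ and is prime to the level, the divisor of a partial Hasse invariant (see \cite{Go}) is a complete curve with exactly one degree equal to zero. In this respect Theorem \ref{th:complete} resembles the theorem of Keel and Sadun \cite{KS} on complete subvarieties of ${\cal A}_g$.

Theorem \ref{th:complete} is a special case of a formula valid for all curves. In Section \ref{sec:cusps} we attach a real number $\Delta_P$ to every puncture $P$ lying over a cusp of $X$. It depends only on the germ of the curve at $P$. Volumes are taken with respect to $\omega_1\wedge\omega_2$.

\begin{Theorem}\label{th:reciprocity}
Suppose that $n=2$. For every curve in $X$ and every cusp $\kappa$ of $X$,
\[\sum_{P\ {\rm over}\ \kappa}\Delta_P=\frac{4\pi\,(d_1-d_2)}{\vol(X)}.\]
In particular, a curve with $d_1\neq d_2$ passes through every cusp.
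\end{Theorem}

For example, if $\Gamma=\PSL_2(\OO_K)$ and the curve has fewer punctures than the class number of $K$, then $d_1=d_2$. The next statement completes the determination of the ratios. It also shows that the hypothesis of Theorem \ref{th:complete} cannot be replaced by an arbitrary bound on the number of punctures.

\begin{Theorem}\label{th:existence}
{\rm (i)} If $n\geq3$, every positive rational number is the ratio $d_2/d_1$ of a complete curve in $X$, and the vectors $(d_1,\ldots,d_n)$ of complete curves satisfy no non-trivial linear relation.

{\rm (ii)} If $n=2$, there is an integer $b$, depending only on $X$, such that every positive rational number is the ratio $d_2/d_1$ of a curve in $X$ with at most $b$ punctures.
\end{Theorem}

We know of two earlier cases of Theorem \ref{th:complete}. The first is classical. The action of the units on the constant term forces a Hilbert modular form of non-parallel weight to vanish at every cusp (\cite{Ge}, Chapter I), and this gives the theorem for curves that are divisors of modular forms. That argument does not apply directly to other curves, since a Hilbert modular surface usually carries many further divisor classes.

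The second case is due to McMullen \cite{Mc}. He proved, using the Schwarz lemma, that a Kobayashi curve in a Hilbert modular surface either is a Shimura curve or has every point of ${\mathbb P}^1(K)$ as a cusp. His argument uses the geodesic flow in the first factor, and so requires the Kobayashi hypothesis.

For $\Gamma=\PSL_2(\OO_K)$, the constant in Theorem \ref{th:reciprocity} can be expressed through $\zeta_K(-1)$ and the logarithm of the fundamental unit. These quantities also govern the Kummer extension found by Harder and Caspar \cite{Ca} in the cohomology of $X$, and Theorem \ref{th:reciprocity} may be regarded as a counterpart of that extension for individual curves. Our proof uses no cohomological input. It applies Stokes' formula to incomplete Eisenstein series, whose use for the equidistribution of horospheres goes back to Zagier \cite{Za}; see \cite{Es} for Hilbert modular groups.

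M\"oller's problem in its original form, for Kobayashi curves with punctures, is not solved here. For those curves we obtain a formula for the exponent in terms of boundary data (Corollary \ref{cor:kobayashi}).

\subsection{Plan of the article.}

Section \ref{sec:cusps} describes a curve near its punctures and defines $\Delta_P$. Section \ref{sec:law} proves Theorems \ref{th:complete} and \ref{th:reciprocity} and Corollary \ref{cor:abelian}, using an equidistribution lemma whose proof is given in the appendix. Section \ref{sec:existence} is independent of these and proves Theorem \ref{th:existence}. Section \ref{sec:precise} makes the law explicit for the full Hilbert modular group. Outside Section \ref{sec:existence} we assume $n=2$.

\section{Cusps and punctures.\label{sec:cusps}}

A cusp of $X$ is a $\Gamma$-orbit in ${\mathbb P}^1(K)$. Fix a cusp $\kappa$. After conjugating $\Gamma$ by an element of $\PSL_2(K)$, we may suppose that $\kappa$ is the orbit of $\infty$. Put
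\[N(z)=y_1y_2.\]
We use the following standard facts (\cite{Ge}, Chapters I and IV). The action of $\Gamma$ on $\HH^2$ is faithful and properly discontinuous, and $\vol(X)<\infty$. Every element of the stabiliser $\Gamma_\infty$ has the form
\begin{equation}\label{eq:stabiliser}
(z_1,z_2)\mapsto(e_1^2z_1+\mu_1,\ e_2^2z_2+\mu_2),\qquad e\in\OO_K^\times,\ \mu\in K,
\end{equation}
and so preserves $N$. The quotient of each level set of $N$ by $\Gamma_\infty$ is compact. Set
\[v=\vol\bigl(\Gamma_\infty\backslash\{N>1\}\bigr).\]
With $u=\log N$ and $s=\frac12\log(y_1/y_2)$, the volume element is $e^{-u}\,dx_1\,dx_2\,ds\,du$. Hence, for every continuous compactly supported function $F$ on $\RR$,
\begin{equation}\label{eq:measure}
\int_{\Gamma_\infty\backslash\HH^2}F(u)\,\omega_1\wedge\omega_2=v\int_\RR F(u)e^{-u}\,du.
\end{equation}

\begin{Lemma}\label{lem:separation}
For each $g\in\PSL_2(K)$ there is $c_g\geq1$ such that
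\[N(gz)\,N(\gamma z)\leq c_g^2\]
for all $z\in\HH^2$ and all $\gamma\in\Gamma$ with $\gamma g^{-1}\infty\neq\infty$.
\end{Lemma}

\noindent{\bf Proof.} The group $\Gamma$ lies in finitely many cosets of $\PSL_2(\OO_K)$. The lower left entry $c$ of $h=\gamma g^{-1}$ therefore lies in a fractional ideal independent of $\gamma$. It is non-zero, so $|c_1c_2|$ is bounded below. For $w\in\HH$ we have $\im(h_jw)\im(w)\leq c_j^{-2}$. Apply this to the two coordinates of $gz$ and multiply.

\medskip

Let $P$ be a puncture of a curve in $X$, and let $t=e^{2\pi{\rm i}\tau}$ be a local parameter at $P$, identifying a neighbourhood of $P$ with the unit disc. A branch of $\varphi$ near $P$ is a holomorphic map $\HH\to\HH^2$ satisfying $\varphi(\tau+1)=\sigma\varphi(\tau)$ for some $\sigma\in\Gamma$. The following description is well known.

\begin{Lemma}\label{lem:puncture}
The forms $\varphi^*\omega_j$ are integrable near $P$, and one of the following holds.

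{\rm (a)} The element $\sigma$ has finite order $m$, and $\varphi$ extends to a holomorphic function of $t^{1/m}$ near $0$, with values in $\HH^2$.

{\rm (b)} The element $\sigma$ is parabolic, with fixed point $\xi\in{\mathbb P}^1(K)$. If $g\in\PSL_2(K)$ sends $\xi$ to $\infty$, there are a totally positive $\alpha\in K$ and functions $w_1,w_2$, holomorphic at $0$, such that
\begin{equation}\label{eq:expansion}
(g\varphi)_j(\tau)=\alpha_j\tau+w_j(t)\qquad(j=1,2).
\end{equation}
\end{Lemma}

\noindent{\bf Proof.} By the Schwarz lemma, $\varphi_j$ does not increase hyperbolic lengths or areas. This gives integrability. Since the distance from $\tau$ to $\tau+1$ tends to zero as $\im\tau\to\infty$, it also shows that neither conjugate $\sigma_j$ is hyperbolic.

The two conjugates are simultaneously trivial, and simultaneously parabolic. If they are not parabolic, $\sigma$ fixes a point of $\HH^2$ and hence has finite order $m$. Then $\varphi_j$ is a holomorphic map from a punctured disc, with parameter $t^{1/m}$, to $\HH$. It extends to a map to $\HH$ by Riemann's extension theorem and the maximum principle.

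If they are parabolic, $g\sigma g^{-1}$ is translation by some $\alpha\in K^\times$. The function $\exp(2\pi{\rm i}(g\varphi)_j/|\alpha_j|)$ is a bounded holomorphic function of $t\neq0$ with winding number $\alpha_j/|\alpha_j|$. It extends across $0$, so $\alpha_j>0$ and its zero at $0$ is simple. Taking logarithms gives (\ref{eq:expansion}).

\medskip

In case (b) we say that $P$ {\em lies over} the cusp $\Gamma\xi$. If $P$ lies over $\kappa$, choose the branch so that $\xi=\infty$, take $g=1$, and define
\begin{equation}\label{eq:defect}
\delta_P=\alpha_1\im w_2(0)-\alpha_2\im w_1(0),\qquad\Delta_P=\frac{\delta_P}{v}.
\end{equation}

A change of local parameter adds $c\alpha_j$ to $w_j(0)$, with the same $c\in\CC$ for $j=1,2$. A change of branch composes $\varphi$ with a map (\ref{eq:stabiliser}). Neither operation changes $\delta_P$. Finally, conjugating $\Gamma$ by a map $z\mapsto a^2z+b$ multiplies both $\delta_P$ and $v$ by $(a_1a_2)^2$. Thus $\Delta_P$ is independent of all choices.

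\section{The reciprocity law.\label{sec:law}}

\subsection{A differential form attached to the cusp.}

Consider on $\HH^2$ the real form
\[\beta=y_2\,dx_1-y_1\,dx_2.\]
It is invariant under $\Gamma_\infty$, because $e_1^2e_2^2=1$ in (\ref{eq:stabiliser}).

\begin{Lemma}\label{lem:beta}
We have
\[d\beta=-\im(dz_1\wedge dz_2),\qquad du\wedge\beta=N(\omega_2-\omega_1)+d\beta.\]
In particular, $d\beta$ vanishes on every holomorphic curve.
\end{Lemma}

\noindent{\bf Proof.} The first identity reads $d\beta=dy_2\wedge dx_1-dy_1\wedge dx_2$. For the second,
\begin{align*}
dN\wedge\beta&=(y_2\,dy_1+y_1\,dy_2)\wedge(y_2\,dx_1-y_1\,dx_2)\\
&=y_1^2\,dx_2\wedge dy_2-y_2^2\,dx_1\wedge dy_1+y_1y_2\,d\beta,
\end{align*}
and it remains to divide by $N$.

\medskip

Fix a smooth non-decreasing function $\eta$ on $\RR$, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. For $T\geq1$ put
\[B_T=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\gamma^*\bigl(\eta(u/T)\,\beta\bigr),\qquad
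E_T=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\gamma^*\Bigl(\frac{e^u}{T}\,\eta'(u/T)\Bigr).\]
These sums are locally finite by Lemma \ref{lem:count} of the appendix. So $B_T$ is a smooth $\Gamma$-invariant $1$-form and $E_T$ is a smooth $\Gamma$-invariant function. Apply Lemma \ref{lem:beta} to each holomorphic map $\gamma\circ\varphi$, and use the invariance of $\omega_1$ and $\omega_2$. For every curve in $X$ we obtain the identity
\begin{equation}\label{eq:exact}
d(\varphi^*B_T)=\varphi^*\bigl(E_T\,(\omega_2-\omega_1)\bigr)
\end{equation}
between forms on $C$. The next lemma is proved in the appendix.

\begin{Lemma}\label{lem:equidistribution}
The functions $E_T$ are bounded on $\HH^2$ by a constant independent of $T$. As $T\to\infty$, they converge locally uniformly to $v/\vol(X)$.
\end{Lemma}

\subsection{The boundary terms.}

\begin{Lemma}\label{lem:boundary}
Fix $T\geq1$ and a puncture $P$, and orient the circle $|t|=r$ counterclockwise. As $r\to0$, the integral of $\varphi^*B_T$ over this circle tends to $\delta_P$ if $P$ lies over $\kappa$, and to $0$ otherwise.
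\end{Lemma}

\noindent{\bf Proof.} In case (a) of Lemma \ref{lem:puncture}, the form $\varphi^*B_T$ is smooth at the origin in the parameter $t^{1/m}$, so the limit is zero.

In case (b), $N(g\varphi(\tau))\to\infty$ as $t\to0$, by (\ref{eq:expansion}). By Lemma \ref{lem:separation}, for $|t|$ small we have $N(\gamma\varphi(\tau))<e^{-T}$ for all $\gamma$ with $\gamma\xi\neq\infty$. The corresponding terms of $B_T$ vanish. If $P$ lies over a cusp other than $\kappa$, this accounts for all the terms.

If $P$ lies over $\kappa$, take $\xi=\infty$ and $g=1$. Only the trivial coset remains, and $\varphi^*B_T=\varphi^*\beta$ for $|t|$ small. Write $\tau=\theta+{\rm i}R$. On the circle where $R$ is constant,
\[y_j=\alpha_jR+\im w_j(0)+O(e^{-2\pi R}),\qquad dx_j=\bigl(\alpha_j+O(e^{-2\pi R})\bigr)d\theta.\]
The two terms $\alpha_1\alpha_2R$ in $\varphi^*\beta$ cancel. The integral over $0\leq\theta\leq1$ is therefore $\delta_P+O(Re^{-2\pi R})$.

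\subsection{Proof of Theorems \ref{th:complete} and \ref{th:reciprocity}.}

Remove from $\overline C$ a small disc around each puncture, and apply Stokes' formula to (\ref{eq:exact}). The boundary circles are oriented clockwise. The function $E_T$ is bounded and the non-negative forms $\varphi^*\omega_j$ are integrable on $C$, so we may let the discs shrink. Lemma \ref{lem:boundary} gives
\[\int_C\varphi^*\bigl(E_T\,(\omega_1-\omega_2)\bigr)=\sum_{P\ {\rm over}\ \kappa}\delta_P\qquad\mbox{for every }T\geq1.\]
By Lemma \ref{lem:equidistribution} and dominated convergence, the left side tends to
\[\frac{v}{\vol(X)}\cdot4\pi(d_1-d_2)\]
as $T\to\infty$. Dividing by $v$ proves Theorem \ref{th:reciprocity}. If $C$ is complete the sum is empty, and Theorem \ref{th:complete} follows.

\medskip

\noindent{\bf Proof of Corollary \ref{cor:abelian}.} Both conclusions may be checked after a finite \'etale base change. We may therefore suppose that all endomorphisms of the geometric generic fibre are defined over the base. Choose a polarisation.

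A family of elliptic curves over a complete curve is isotrivial, and so is a family of CM abelian surfaces. Hence the generic fibre is simple and not of CM type. Its endomorphism algebra is then a real quadratic field or an indefinite quaternion algebra over $\QQ$. In both cases it contains a real quadratic field $K$ fixed by the Rosati involution.

The family thus defines a complete curve in a Hilbert modular surface for $K$. By Theorem \ref{th:complete}, its Hodge bundle is a sum of two line bundles of the same degree, and so is semistable. Kontsevich's formula gives the assertion on the exponents.

\section{Curves with unequal degrees.\label{sec:existence}}

Here $n\geq2$ is arbitrary. A curve in a finite cover of $X$ is a curve in $X$ with the same degrees. We may therefore suppose that $\Gamma$ is the image of a neat subgroup of $\SL_2(\OO_K)$.

Let $X^*$ be the Baily--Borel compactification, and let $Y\to X^*$ be a smooth projective toroidal compactification with reduced boundary $D$. Denote again by $L_j$ the canonical extension to $Y$ of the $j$th Hodge line bundle, and put $L=L_1+\cdots+L_n$, in additive notation. We use the following facts (\cite{Mu}; see also \cite{Ge}, Chapters II and IV).

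\begin{itemize}
\item A multiple $kL$ is the pull-back of a very ample bundle on $X^*$, and $K_Y+D=2L$.
\item Each $L_j$ is flat near $D$.
\item Intersection numbers of the $L_j$ on a subvariety not contained in $D$ are the integrals of the corresponding products of the forms $\omega_j/4\pi$.
\end{itemize}

In particular, each $L_j$ is nef. The number $L_1\cdots L_n$ is positive, and a product of $n$ of the $L_j$ with a repeated factor is zero.

\medskip

\noindent{\bf Proof of Theorem \ref{th:existence}.} {\bf (i).} Since $n\geq3$, the intersection of $n-2$ general hyperplane sections of $X^*$ avoids the cusps. By Bertini's theorem it is a smooth connected projective surface $S\subset X$. Its class on $Y$ is $(kL)^{n-2}$, so on $S$ we have
\[L_j^2=0,\qquad L_i\cdot L_j=c\quad(i\neq j),\]
for a constant $c>0$ independent of $i$ and $j$.

Let $m_1,\ldots,m_n$ be positive integers. The bundle $\sum m_jL_j$ has positive curvature on $S$, so it is ample. A general member of a very ample multiple is a smooth connected complete curve. Its degrees are, up to a common positive factor,
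\[d_i=\sum_{j\neq i}m_j.\]
The linear map $(m_j)\mapsto(d_i)$ is invertible, so these vectors span $\QQ^n$. With $m_3=\cdots=m_n=1$ the ratio $d_2/d_1$ is $(m_1+n-2)/(m_2+n-2)$, which takes every positive rational value.

\medskip

\noindent{\bf (ii).} The divisor $D$ is the exceptional locus of a resolution of the normal projective surface $X^*$. Hence there is a very ample divisor $A=mL-Z$ on $Y$, with $m>0$ and $Z$ supported on $D$. For integers $m_1,m_2\geq0$ put
\[B=K_Y+4A+m_1L_1+m_2L_2=k_1L_1+k_2L_2-D-4Z,\]
where $k_j=4m+2+m_j$.

Kodaira's vanishing theorem gives $H^i(Y,B-A-iA)=0$ for $i=1,2$. By Castelnuovo--Mumford regularity, $B-A$ is globally generated, so $B$ is very ample. Let $\overline C\in|B|$ be general and put $C=\overline C\setminus D$.

The $L_j$ have degree zero on the components of $D$. Therefore $d_1=k_2\,L_1\cdot L_2$ and $d_2=k_1\,L_1\cdot L_2$, and the ratio $k_1/k_2$ takes every positive rational value. The number of punctures is at most $B\cdot D=-(D+4Z)\cdot D$, which does not depend on $m_1$ and $m_2$.

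\medskip

\noindent{\bf Remark.} For $n\geq3$ the proof shows that the closed cone spanned by the degree vectors of complete curves contains every vector with two entries $1$ and the others $0$. We do not determine this cone.

\section{An explicit form of the law.\label{sec:precise}}

Let $K$ be real quadratic, of discriminant $D_K$ and with fundamental unit $\varepsilon>1$. Take $\Gamma=\PSL_2(\OO_K)$, and let $\kappa$ be the cusp $\infty$. At a puncture $P$ over $\kappa$, the number $\alpha$ of (\ref{eq:expansion}) lies in $\OO_K$, and the limit
\[q_P=\lim_{t\to0}\exp\Bigl(2\pi{\rm i}\,\frac{\alpha_2\varphi_1-\alpha_1\varphi_2}{\sqrt{D_K}}\Bigr)\]
exists in $\CC^\times$. It is the value at $P$ of a monomial in the toric coordinates of the cusp resolution.

\begin{Proposition}\label{prop:unit}
For every curve in $X=\PSL_2(\OO_K)\backslash\HH^2$,
\[\prod_{P\ {\rm over}\ \infty}|q_P|=\varepsilon^{\,2(d_1-d_2)/\zeta_K(-1)}.\]
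\end{Proposition}

\noindent{\bf Proof.} By (\ref{eq:defect}), $\log|q_P|=2\pi\delta_P/\sqrt{D_K}$. The translations in $\Gamma_\infty$ form a lattice of covolume $\sqrt{D_K}$, and the units translate the coordinate $s$ by the multiples of $2\log\varepsilon$. Hence $v=2\sqrt{D_K}\log\varepsilon$. Siegel's formula gives $\vol(X)=8\pi^2\zeta_K(-1)$ (\cite{Ge}, Chapter IV). Substitute these values in Theorem \ref{th:reciprocity}.

\begin{Corollary}\label{cor:kobayashi}
If $d_1>0$, and in particular for a Kobayashi curve,
\[\frac{d_2}{d_1}=1-\frac{\zeta_K(-1)}{2d_1\log\varepsilon}\sum_{P\ {\rm over}\ \infty}\log|q_P|.\]
\end{Corollary}

\noindent{\bf Remark.} Under a finite cover of $C$, both sides of Theorem \ref{th:reciprocity} are multiplied by the degree of the cover. The formulas therefore apply to quotients of $\HH$ by Fuchsian groups with torsion. For example, the triangle group $(2,5,\infty)$ defines a Kobayashi curve for $K=\QQ(\sqrt5)$, with one puncture, $d_1=3/20$ and $d_2=1/20$. Since $\zeta_K(-1)=1/30$, we find $|q_P|=\bigl((1+\sqrt5)/2\bigr)^6$.

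\section{Appendix.}

We give $\HH^2$ the product of the hyperbolic metrics. The constants $M_0,M_1,\ldots$ below depend only on $\Gamma$ and $\eta$.

\begin{Lemma}\label{lem:count}
For all $z\in\HH^2$ and $0<r\leq1$, the number of cosets $\gamma\in\Gamma_\infty\backslash\Gamma$ with $N(\gamma z)\geq r$ is at most $M_0/r$.
\end{Lemma}

\noindent{\bf Proof.} Let $c\geq1$ be the constant of Lemma \ref{lem:separation} for $g=1$. That lemma shows that the sets
\[U_\gamma=\{w\in\HH^2:N(\gamma w)>c\},\qquad\gamma\in\Gamma_\infty\backslash\Gamma,\]
are pairwise disjoint.

Define $R>0$ by $e^{2R}=e^2c/r$, and suppose that $N(\gamma z)\geq r$. Multiply the imaginary parts of both coordinates of $\gamma z$ by $e^R$. This moves each coordinate a distance $R$, and produces a point at which $N\geq e^2c$. The product of the two open discs of radius $1$ about this point lies in $\{N>c\}$.

Its image under $\gamma^{-1}$ lies in $U_\gamma$, and also in the product of the two discs of radius $R+1$ about $z$. These images are disjoint and have the same volume. Their number is thus at most
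\[\Bigl(\frac{\cosh(R+1)-1}{\cosh1-1}\Bigr)^2\leq\frac{M_0}{r}.\]

\medskip

Each function $\log N(\gamma z)$ has gradient of norm $\sqrt2$. Lemma \ref{lem:count} therefore shows that the sums defining $B_T$ and $E_T$ are locally finite. Splitting the range of $N(\gamma z)$ into the intervals $[e^{-m},e^{1-m}]$, it also gives
\begin{equation}\label{eq:sum}
\sum_{\substack{\gamma\in\Gamma_\infty\backslash\Gamma\\ e^{-T}\leq N(\gamma z)\leq1}}N(\gamma z)\ \leq\ \sum_{m=1}^{\lceil T\rceil}e^{1-m}M_0e^m\ \leq\ 2eM_0T
\end{equation}
for all $z\in\HH^2$ and $T\geq1$.

\medskip

\noindent{\bf Proof of Lemma \ref{lem:equidistribution}.} Write $f(u)=\eta'(u/T)/T$, so that $E_T$ is the sum of the translates of $e^uf(u)$. The function $f$ is supported in $[-T,0]$, and
\[f=O(1/T),\qquad f',f''=O(1/T^2).\]
Let $\nabla^2=\sum_jy_j^2(\partial_{x_j}^2+\partial_{y_j}^2)$ be the Laplacian. Direct differentiation gives
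\[|\nabla(e^uf)|=\sqrt2\,e^u|f+f'|,\qquad\nabla^2(e^uf)=2e^u(f'+f'').\]
Since $\Gamma$ acts by isometries, (\ref{eq:sum}) yields the following bounds on all of $\HH^2$:
\begin{equation}\label{eq:bounds}
|E_T|\leq M_1,\qquad|\nabla E_T|\leq M_1,\qquad|\nabla^2E_T|\leq M_1/T.
\end{equation}

The quotient $\Gamma_\infty\backslash\{e^{-T}\leq N\leq1\}$ is compact, so $E_T$ has compact support in the orbifold $X$. Green's formula and (\ref{eq:bounds}) give
\begin{equation}\label{eq:energy}
\int_X|\nabla E_T|^2=-\int_XE_T\,\nabla^2E_T\leq\frac{M_1^2\vol(X)}{T}.
\end{equation}
Unfolding the sum and using (\ref{eq:measure}), we also have
\begin{equation}\label{eq:mean}
\int_XE_T=v\int_\RR f(u)\,du=v.
\end{equation}

By (\ref{eq:bounds}) and Ascoli's theorem, every sequence of values $T\to\infty$ has a subsequence along which $E_T$ converges locally uniformly on $\HH^2$. By (\ref{eq:energy}), the limit has zero gradient in the sense of distributions, so it is constant. Since $\vol(X)$ is finite, dominated convergence and (\ref{eq:mean}) show that this constant is $v/\vol(X)$. It does not depend on the subsequence, which proves the lemma.

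\end{document}
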